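\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\numberwithin{equation}{section}

\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}

\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bi}{{\boldsymbol{i}}}
\newcommand{\bb}{{\boldsymbol{b}}}
\newcommand{\bc}{{\boldsymbol{c}}}
\newcommand{\bd}{{\boldsymbol{d}}}
\newcommand{\be}{{\boldsymbol{e}}}
\def\k{\Bbbk}

\begin{document}

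\title[Self-extensions over symmetric groups]{{\bf A short proof of the self-extensions conjecture for symmetric groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof that every self-extension of an irreducible module over a symmetric group splits in odd characteristic. The proof uses Jucys--Murphy elements and two restrictions to smaller symmetric groups.
\end{abstract}

\maketitle

\section{Introduction}\label{SIntro}

Fix a field $\k$ of characteristic $p>0$, and write $\Si_n$ for the symmetric group of degree $n$. Our subject is the following statement:

\vspace{2mm}
\noindent
{\bf Kleshchev--Martin Conjecture.}
{\em If $p$ is odd, then no irreducible $\k\Si_n$-module has a non-split extension by itself.}

\vspace{2mm}
For $p=2$ the regular module of $\Si_2$ is such an extension.

Write $D^\la$ for the irreducible module labeled by a $p$-regular partition $\la$. The conjecture was verified in \cite[Theorem 2.10]{KS} when $\la$ has fewer than $p$ parts, and in \cite[Theorem 3.3(c)]{KN} for irreducible Specht modules when $p>3$. The main results of Geranios, Kleshchev and Morotti \cite[Theorems A--D]{GKM} establish it in four cases, in the last of which we use the notation of \cite[\S11.2]{K}:
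\begin{enumerate}
\item[(a)] $D^\la$ belongs to a RoCK block;
\item[(b)] $D^\la$ belongs to a block of weight at most $7$;
\item[(c)] $\la$ has at most $p+2$ parts;
\item[(d)] $e_i^{(\eps_i(\la))}D^\la$ is a Specht module for some residue $i$.
\end{enumerate}
Case (a) rests on the Morita equivalence of \cite{EK} with zigzag Schur algebras, and the others involve translation functors and long case analyses. Morotti \cite{M} added further cases and showed that all normal nodes of a minimal counterexample have the same residue.

The whole conjecture was first proved in December 2026 by Boehmler and Marczinzik \cite{BM}. Brundan, Savage and Webster \cite{BSW} recast that proof in the Kac--Moody $2$-category and extended it to a family of cyclotomic KLR algebras, which we do not consider here. In Section~\ref{SProof} we give a simpler proof of the whole conjecture, and hence of (a)--(d):

\begin{MainTheorem}\label{TA}
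If $p>2$, then $\Ext^1_{\Si_n}(D,D)=0$ for all $n$ and all irreducible $\k\Si_n$-modules $D$.
\end{MainTheorem}

The proofs in \cite{BM,BSW} have two parts. (Our account of \cite{BM} is based on \cite[\S1]{BSW}.) To each residue $a$ one attaches a polynomial $z_a(u)$ with central coefficients. The first part shows that exactly one of these, say $z_i(u)$, acts non-trivially on a minimal non-split self-extension $M$. We keep this idea: Proposition~\ref{PFirst} is a version of \cite[Proposition 2.1]{BM} and \cite[Proposition 3.4]{BSW}, proved here directly. The second part applies an induction functor to $M$ and follows the action of the $z_a(u)$ by means of bubble generating functions and the bubble slide relation. In \cite{BSW} one then locates the new module in its crystal string and restricts it to a block of smaller defect.

Our contribution is to replace the second part by one more restriction. If $M$ were such a minimal extension, it would have a weight space on which the last few Jucys--Murphy elements have eigenvalues $j,i,j,i,\dots,j,i$, with $j\neq i$, and have nilpotent parts which agree in pairs. On this space $z_i(u)$ and $z_j(u)$ are the same product, see Proposition~\ref{PSecond}. As a result, the proof is a plain induction on $n$. It uses no induction functors, bubble relations, gradings, modular branching rules or block combinatorics. Beyond basic properties of the Jucys--Murphy elements, its only specialized ingredient is the textbook Theorem~\ref{TKato}.

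Two of our tools adapt older ideas. Lemma~\ref{LStuck} is a variant, for generalized eigenspaces, of a calculation of Okounkov and Vershik \cite{OV}. The extremal tails of Section~\ref{STails} are modeled on the cuspidal decompositions of modules over KLR algebras \cite{KR,TW}; for a constant tail the argument goes back to \cite{GV}.

Theorem~\ref{TA} also yields, for odd $p$, a property of translation functors which was left open in \cite[\S1]{GKM}. The deduction is in \S\ref{SSConcl}.

\begin{MainTheorem}\label{TB}
Let $p>2$, let $\la$ be a $p$-regular partition, and let $i\in\Z/p\Z$. Suppose that $V=e_i^{(r)}D^\la$ with $0\leq r\leq\eps_i(\la)$, or $V=f_i^{(r)}D^\la$ with $0\leq r\leq\varphi_i(\la)$. Then $V/\operatorname{soc}V$ has no submodule isomorphic to $\operatorname{soc}V$.
\end{MainTheorem}

For odd $p$ this removes the exceptions in the auxiliary result \cite[Theorem E]{GKM}. That result also allows $p=2$, a case which plays no role in (a)--(d) and which we do not treat.

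\section{Preliminaries}\label{SPrel}

All modules are finite dimensional. The irreducible $\k\Si_n$-modules are absolutely irreducible \cite[Theorem 11.5]{J}, and $\Ext$ commutes with field extensions, so from now on $\k$ is algebraically closed.

\subsection{Generalities on self-extensions}
Let $G$ be a finite group and $D$ an irreducible $\k G$-module. By a {\em self-extension} of $D$ we mean a module $M\supseteq D$ with $M/D\cong D$.

\begin{Lemma}\label{LIsotypic}
If $\Ext^1_G(D,D)=0$ and every composition factor of a $\k G$-module $V$ is isomorphic to $D$, then $V$ is a direct sum of copies of $D$.
\end{Lemma}

\begin{proof}
Use induction on the length of $V$ and the vanishing of $\Ext^1_G(D,D^{\oplus t})$.
\end{proof}

\subsection{Jucys--Murphy elements and weights}
Let $s_r:=(r,r+1)$, and let $\ell$ be the corresponding length function on $\Si_n$. The Jucys--Murphy elements $x_r:=\sum_{t<r}(t,r)\in\k\Si_n$, for $1\leq r\leq n$, commute with each other and satisfy
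\begin{equation}\label{ERel}
x_{r+1}s_r=s_rx_r+1,\qquad x_rs_r=s_rx_{r+1}-1,\qquad x_ts_r=s_rx_t\quad(t\neq r,r+1).
\end{equation}
Hence $s_r$ commutes with $x_r+x_{r+1}$ and $x_rx_{r+1}$, and symmetric polynomials in $x_1,\dots,x_t$ are central in $\k\Si_t$. Induction on $\ell(w)$ gives
\begin{equation}\label{ETriang}
x_rw\ \in\ wx_{w^{-1}(r)}+\sum_{\ell(w')<\ell(w)}\k w'\qquad(w\in\Si_n).
\end{equation}

We write elements of $\k^n$ as words $\bi=i_1\cdots i_n$. A permutation $w$ acts on words by moving the letter in place $r$ to place $w(r)$. Let $V$ be a module over $\k\Si_n$, or just over its subalgebra generated by $x_1,\dots,x_n$. The {\em weight space} $V_\bi$ is the simultaneous generalized eigenspace on which each $x_r$ has eigenvalue $i_r$, and $\bi$ is a {\em weight} of $V$ if $V_\bi\neq0$. We have $V=\bigoplus_\bi V_\bi$, and the functors $V\mapsto V_\bi$ are exact. On $V_\bi$ we have the nilpotent operators
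$$y_r:=x_r-i_r\qquad(1\leq r\leq n).$$

Let $V$ be a $\k\Si_n$-module. Then $V_\bi+V_{s_r\bi}$ is a simultaneous generalized eigenspace for $x_r+x_{r+1}$, $x_rx_{r+1}$ and the $x_t$ with $t\neq r,r+1$. These elements commute with $s_r$, so
\begin{equation}\label{EWeights}
s_rV_\bi\subseteq V_\bi+V_{s_r\bi}.
\end{equation}

\begin{Lemma}\label{LStuck}
Let $p>2$ and $1\leq r<n$. Suppose that $\bi$ is a weight of a $\k\Si_n$-module $V$ and that $s_r\bi$ is not. Then:
\begin{enumerate}
\item[{\rm (i)}] $y_r=y_{r+1}$ on $V_\bi$;
\item[{\rm (ii)}] $i_t\neq i_{t+1}$ whenever $t=r\pm1$ and $1\leq t<n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) By (\ref{ERel}), the element $\Phi:=s_r(x_r-x_{r+1})+1$ satisfies $x_t\Phi=\Phi x_{s_r(t)}$ for all $t$. So $\Phi V_\bi\subseteq V_{s_r\bi}=0$. Multiplying by $s_r$, we see that $s_r$ acts on $V_\bi$ as $x_{r+1}-x_r$. This operator therefore has square $1$, and its only eigenvalue is $\eta:=i_{r+1}-i_r$. As $p\neq2$, it is diagonalizable, so it is the scalar $\eta$, and $\eta=\pm1$. Thus $y_{r+1}-y_r=0$.

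(ii) If $i_t=i_{t+1}$, then $s_t$ preserves $V_\bi$ by (\ref{EWeights}). Since $s_r=\eta$ on $V_\bi$, the braid relation $s_rs_ts_r=s_ts_rs_t$ gives $s_t=\eta$ on $V_\bi$. By (\ref{ERel}), the nilpotent operator $x_{t+1}-x_t$ on $V_\bi$ then equals $\eta$, which is impossible.
\end{proof}

\subsection{Central elements}
Let $a\in\k$. By the Chinese Remainder Theorem, there is a polynomial $q_a\in\k[X]$ which is congruent to $X-a$ modulo $(X-a)^{n!}$, and is divisible by $(X-a')^{n!}$ for each $a'\neq a$ occurring as an eigenvalue of some $x_r$ on $\k\Si_n$. On a weight space $V_\bi$ of any $\k\Si_n$-module, $q_a(x_r)$ acts as $y_r$ if $i_r=a$, and as $0$ otherwise. For an indeterminate $u$ and $0\leq t\leq n$, put
$$z_{a,t}(u):=\prod_{r=1}^t\big(1+u\,q_a(x_r)\big)\in\k\Si_t[u],\qquad z_a(u):=z_{a,n}(u),$$
cf.\ \cite[(2.34)]{BSW}. The coefficients of $z_{a,t}(u)-1$ are nilpotent and central in $\k\Si_t$. Therefore
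\begin{equation}\label{ESemisimple}
\text{$z_{a,t}(u)$ acts as $1$ on every semisimple $\k\Si_t$-module.}
\end{equation}

\begin{Lemma}\label{LOneWeight}
Let $M$ be a self-extension of an irreducible $\k\Si_n$-module $D$. If $z_a(u)$ acts as $1$ on some non-zero weight space $M_\bi$, then it acts as $1$ on $M$.
\end{Lemma}

\begin{proof}
The common kernel of the coefficients of $z_a(u)-1$ is a submodule of $M$. It contains $D$ by (\ref{ESemisimple}). It also contains $M_\bi$, which does not lie in $D$ because $\dim M_\bi=2\dim D_\bi$. So it equals $M$.
\end{proof}

\subsection{Degenerate affine Hecke algebras}
The algebra $\cH_m$ is generated by $\k\Si_m$ and a polynomial algebra $\k[X_1,\dots,X_m]$, subject to (\ref{ERel}) with each $x_r$ replaced by $X_r$. The following result is known as Kato's theorem.

\begin{Theorem}\label{TKato}{\rm \cite[Theorem 4.3.2]{K}}
Let $i\in\k$, and let $\k_i$ be the one-dimensional $\k[X_1,\dots,X_m]$-module on which every $X_r$ acts as $i$. Then the $\cH_m$-module $K:=\cH_m\otimes_{\k[X_1,\dots,X_m]}\k_i$, of dimension $m!$, is irreducible.
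\end{Theorem}

\begin{Corollary}\label{CMatrix}
Let $J$ be the ideal of $\cH_m$ generated by the elementary symmetric polynomials of degrees $1,\dots,m$ in $X_1-i,\dots,X_m-i$. Then $\cH_m/J$ is a full matrix algebra over $\k$.
\end{Corollary}

\begin{proof}
The generators of $J$ are central and kill $1\otimes1$, so $JK=0$. By Burnside's theorem, $\cH_m/J$ maps onto $\End_\k(K)$, which has dimension $(m!)^2$. On the other hand, $\cH_m=\k\Si_m\cdot\k[X_1,\dots,X_m]$, and the polynomial algebra is free of rank $m!$ over the symmetric polynomials. So $\dim\cH_m/J\leq(m!)^2$.
\end{proof}

\section{Extremal tails}\label{STails}

In this section $p$ is arbitrary. We fix an irreducible $\k\Si_n$-module $D$ and distinct elements $i,j\in\k$.

\begin{Definition}
A {\em tail} is a non-empty word in the letters $i,j$ which is a final segment of a weight of $D$. For $a\in\{i,j\}$, the {\em $a$-density} of a tail is the proportion of its letters which equal $a$. A tail is {\em $a$-extremal} if it has the largest $a$-density among all tails, and the largest length among the tails of that $a$-density.
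\end{Definition}

\begin{Example}
For $p=3$, the weights of $D^{(3,1)}$ are $0122$ and $0212$. With $i=2$ and $j=1$, the tails are $2$, $22$, $122$, $12$ and $212$. The $i$-extremal tail is $22$, and the $j$-extremal tail is $12$.
\end{Example}

Let $\bb$ be an $a$-extremal tail, of length $m$ and $a$-density $\rho$. Let $H$ be the subalgebra of $\k\Si_n$ generated by all $s_r$ and $x_r$ with $r>n-m$. It is a quotient of $\cH_m$, and it commutes with $\Si_{n-m}$. The subalgebra
$$A:=\k\Si_{n-m}\cdot H$$
contains $\Si_{n-m}\times\Si_m$ and $x_1,\dots,x_n$. For a $\k\Si_n$-module $V$, let $V[\bb]$ be the sum of the $V_\bi$ such that $\bi$ ends in a rearrangement of $\bb$. This is an $A$-submodule of $V$ by (\ref{EWeights}). The functor $V\mapsto V[\bb]$ is exact, and $D[\bb]\neq0$.

\begin{Lemma}\label{LShuffle}
Let $V$ be $D$ or a self-extension of $D$. Let $U$ be an $A$-submodule of $V[\bb]$, and let $N$ be the $\k\Si_n$-submodule of $V$ generated by $U$. Then $N[\bb]=U$.
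\end{Lemma}

\begin{proof}
We have to show that no weight of $N/U$ ends in a rearrangement of $\bb$. By (\ref{ETriang}), the subspaces $N_t:=\sum_{\ell(w)\leq t}wU$ are stable under $x_1,\dots,x_n$. They form a filtration of $N$ with $N_0=U$. For $t>0$, the quotient $N_t/N_{t-1}$ is spanned by the images of the spaces $wU_\bi$, where $w$ has length $t$ and is shortest in the coset $w(\Si_{n-m}\times\Si_m)$. By (\ref{ETriang}) again, such an image lies in the weight space $(N_t/N_{t-1})_{w\bi}$. So every weight of $N/U$ has the form $w\bi$, where $\bi$ is a weight of $U$, and $w\neq1$ is increasing on $\{1,\dots,n-m\}$ and on $\{n-m+1,\dots,n\}$.

Such a $w$ moves a non-empty final segment $\bc$ of the first $n-m$ letters of $\bi$ into the last $m$ places. It moves an equally long initial segment $\bd$ of the last $m$ letters out of those places. Thus $\bi$ ends in $\bc\bd\be$, where $\bd\be$ is a rearrangement of $\bb$, and $w\bi$ ends in a rearrangement of $\bc\be$.

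Suppose that $\bc\be$ is also a rearrangement of $\bb$. Then $\bc$ is a rearrangement of $\bd$, so $\bc\bd\be$ is a tail. Let $\delta$ assign to a word the number of its letters equal to $a$, minus $\rho$ times its length. We have $\delta(\bd\be)=0$, and $\delta(\be)\leq0$ since $\be$ is a tail or is empty. Hence
$$\delta(\bc\bd\be)=\delta(\bc)=\delta(\bd)=-\delta(\be)\geq0.$$
So the tail $\bc\bd\be$ has $a$-density at least $\rho$ and is longer than $\bb$. This contradicts the choice of $\bb$.
\end{proof}

\begin{Corollary}\label{CTail}
Let $M$ be a self-extension of $D$.
\begin{enumerate}
\item[{\rm (i)}] The composition factors of the $\k\Si_{n-m}$-module $M[\bb]$ are all isomorphic.
\item[{\rm (ii)}] If $M[\bb]$ is a semisimple $A$-module, then $M$ splits.
\end{enumerate}
\end{Corollary}

\begin{proof}
By exactness, $M[\bb]/D[\bb]\cong D[\bb]$ as $A$-modules.

(i) Take an irreducible $\k\Si_{n-m}$-submodule $L$ of $D[\bb]$. Since $H$ commutes with $\Si_{n-m}$, the $A$-submodule $HL$ is a sum of copies of $L$. It generates the irreducible module $D$, so $D[\bb]=HL$ by Lemma~\ref{LShuffle}.

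(ii) Write $M[\bb]=D[\bb]\oplus U$ as $A$-modules, and let $N$ be the $\k\Si_n$-submodule generated by $U$. Then $N\neq0$, and $N$ does not contain $D$ because $N[\bb]=U$. So $M=D\oplus N$.
\end{proof}

\section{Proof of Theorem~\ref{TA}}\label{SProof}

From now on $p>2$.

\subsection{Strategy}
We argue by induction on $n$. For $n\leq1$ the group is trivial. Let $n\geq2$, and let $M$ be a self-extension of an irreducible $\k\Si_n$-module $D$. Note that $M$ and $D$ have the same weights.

Choose a weight of $D$. Its first two letters are different, since $x_1=0$ and $x_2=s_1$ is invertible. Let $i$ be its last letter, and let $j$ be its last letter different from $i$. We apply Section~\ref{STails} to this pair, so that some word $ji\cdots i$ is a tail. The $i$-extremal tail will reduce the splitting of $M$ to the statement that $z_i(u)$ acts as $1$, and a $j$-extremal tail will prove that statement. The inductive assumption enters only through the next lemma.

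\begin{Lemma}\label{LInd}
Let $\bb$ be an $i$-extremal or $j$-extremal tail, of length $m$. Then $M[\bb]$ is a direct sum of copies of one irreducible $\k\Si_{n-m}$-module. If $\bi$ is a weight ending in $\bb$ and $a\in\{i,j\}$, then
\begin{equation}\label{EZ}
z_a(u)=\prod_{r>n-m,\ i_r=a}(1+uy_r)\qquad\text{on } M_\bi.
\end{equation}
\end{Lemma}

\begin{proof}
The first claim follows from Corollary~\ref{CTail}(i), Lemma~\ref{LIsotypic} and Theorem~\ref{TA} for $\Si_{n-m}$. By (\ref{ESemisimple}), $z_{a,n-m}(u)$ then acts as $1$ on $M[\bb]\supseteq M_\bi$, and the remaining factors of $z_a(u)$ give (\ref{EZ}).
\end{proof}

\subsection{The $i$-extremal tail}

\begin{Proposition}\label{PFirst}
The polynomial $z_j(u)$ acts as $1$ on $M$. If $z_i(u)$ does too, then $M$ splits.
\end{Proposition}

\begin{proof}
The one-letter word $i$ is a tail, so the $i$-extremal tail is a constant word $\bb=i\cdots i$, say of length $m$. For this tail and $a=j$, the product in (\ref{EZ}) is empty. The first claim follows by Lemma~\ref{LOneWeight}.

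Suppose that $z_i(u)$ acts as $1$ on $M$. By (\ref{EZ}),
$$\prod_{r>n-m}\big(1+u(x_r-i)\big)=1\qquad\text{on }M[\bb].$$
So the image of $H$ in $\End_\k(M[\bb])$ is a full matrix algebra by Corollary~\ref{CMatrix}. The same holds for the image of $\k\Si_{n-m}$, by Lemma~\ref{LInd} and Burnside's theorem. The image of $A$ is a quotient of the tensor product of these two commuting algebras, so it is semisimple. Hence $M$ splits by Corollary~\ref{CTail}(ii).
\end{proof}

\subsection{The $j$-extremal tails}

\begin{Proposition}\label{PSecond}
The polynomial $z_i(u)$ acts as $1$ on $M$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{LOneWeight}, it is enough to check this on one non-zero weight space. Let $m$ and $\rho$ be the length and the $j$-density of the $j$-extremal tails. By the choice of $j$, we have $\rho>0$. Among the weights ending in a $j$-extremal tail, choose $\bi$ for which $\sum_{r:\,i_r=j}r$ is largest, and let $\bb$ consist of its last $m$ letters.

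\vspace{1mm}
{\sf Case 1:} $\rho=1$. Then $\bb$ does not contain $i$, so $z_i(u)=1$ on $M_\bi$ by (\ref{EZ}).

\vspace{1mm}
{\sf Case 2:} $\rho<1$. The last letter of $\bb$ is $i$, for otherwise the one-letter word $j$ would be a tail of $j$-density $1$. The first letter of $\bb$ is $j$, for otherwise deleting it would increase the $j$-density. So, with exponents denoting repeated letters,
$$\bb=j^{c_1}i^{d_1}\cdots j^{c_t}i^{d_t}\qquad(c_1,d_1,\dots,c_t,d_t\geq1).$$
Whenever $n-m<r<n$ and $(i_r,i_{r+1})=(j,i)$, the word $s_r\bi$ is not a weight, by the choice of $\bi$. Lemma~\ref{LStuck}(ii) says that such a pair $ji$ is neither preceded by $j$ nor followed by $i$. Hence all the exponents are $1$, that is, $\bb=jiji\cdots ji$. By Lemma~\ref{LStuck}(i), we have $y_r=y_{r+1}$ on $M_\bi$ for each of these pairs. So the products (\ref{EZ}) for $a=i$ and $a=j$ agree factor by factor. Using Proposition~\ref{PFirst}, we get $z_i(u)=z_j(u)=1$ on $M_\bi$.
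\end{proof}

By Propositions~\ref{PFirst} and \ref{PSecond}, $M$ splits. This proves Theorem~\ref{TA}.

\subsection{Concluding remarks}\label{SSConcl}
The assumption $p>2$ was needed only in Lemma~\ref{LStuck}, to know that an involution with a single eigenvalue is a scalar. This is exactly what fails for the regular module of $\Si_2$ in characteristic $2$.

\begin{proof}[Proof of Theorem~\ref{TB}]
The socle $D$ of $V$ is irreducible by \cite[Theorems 11.2.10, 11.2.11]{K}. A submodule of $V/D$ isomorphic to $D$ would have as its preimage in $V$ a self-extension of $D$ with irreducible socle. Such an extension does not split, contrary to Theorem~\ref{TA}.
\end{proof}

\end{document}
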